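\documentclass[preprintnumbers,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{A power law gap between the naturalness scale and new particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lightest new particle can be heavier than naturalness predicts by an inverse power of the coupling, without fine tuning. Earlier examples, based on discrete shift symmetries, gain only a power of a logarithm and do not cover gauge couplings. We present three weakly coupled renormalizable models, one each for a Yukawa coupling, an abelian gauge coupling and a self-quartic. In each model two heavy sectors contribute to the scalar mass with opposite signs, and dimensional analysis makes the leading contributions independent of how heavy the sectors are. The mass cancels while the low energy coupling survives.
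\end{abstract}

\maketitle

\noindent\rule{\textwidth}{1pt}

\vspace*{0.5cm}

The case for new particles near the weak scale rests on a simple estimate (see e.g. Ref.~\cite{Dine}). If a scalar of mass $m$ has a quartic, Yukawa or gauge interaction of strength $c=\lambda$, $y^2$ or $e^2$, then the mass $M$ of the lightest new particle should not be much above
\be
\Lambda=\frac{4\pi m}{\sqrt{c}} .
\label{Eq:Lambda}
\ee
Hook~\cite{Hook19} observed that a discrete shift symmetry allows $M\gg\Lambda$ for a quartic, and left the Yukawa and gauge cases open. Hook and Rattazzi~\cite{HR} extended the idea to Yukawa couplings and identified $\Lambda$ with the onset of multiparticle production. They also found that perturbative unitarity limits the energy per particle in these theories to about $\Lambda\log^{1/2}(1/c)$, and the total energy to about $\Lambda\log^{3/2}(1/c)$. A large gap therefore needs an exponentially small coupling. Here we use a different mechanism to construct untuned models in which, as $c\to0$,
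\be
\frac{M}{\Lambda}\gtrsim\left(\frac{16\pi^2}{c}\right)^{p}
\qquad\text{for any fixed}\qquad
p<\begin{cases}
1/6 & \text{if } c=\lambda ,\\
1/8 & \text{if } c=y^2 ,\\
1/10 & \text{if } c=e^2 .
\end{cases}
\label{Eq:main}
\ee

The idea is as follows. Suppose that a sector of mass $M_1$ breaks the shift symmetry of a Goldstone boson only through a soft mass $\mu$, so that it generates $c\propto\mu^2/M_1^2$. Its contribution to $m^2$ has the expected size $cM_1^2/16\pi^2\propto\mu^2$. If the loop integral converges, dimensional analysis leaves this contribution no dependence on $M_1$ at all. It can then be cancelled by a twin sector of {\it any} mass $M_2$, while the coupling remains.

We borrow twin symmetry~\cite{Twin}, collective breaking~\cite{LH}, Yukawa couplings generated by mixing~\cite{Kaplan,Katz} and $\mathbb{Z}_N$ suppression of potentials~\cite{Hook18,Hook19}. The closest precedent for the cancellation itself is due to Arkani-Hamed and Harigaya~\cite{AHH} (see also Ref.~\cite{Magic}). They found that two mass independent integrals cancel in a contribution to the muon dipole moment, and used a toy integral to suggest that the Higgs mass might behave similarly. One-loop scalar masses have also been suppressed by adjusting the matter content~\cite{CCP}, and set to zero by tuning the integrand to a total derivative~\cite{CC}. What we add are field theories in which such a zero of a scalar mass follows from the pattern of symmetry breaking.

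All three models start from a real multiplet $\Phi=(\Phi_A,\Phi_B)$ with
\be
V_0=\frac{\lambda_\Phi}{8}\left(\Phi^2-f^2\right)^2 ,\qquad m_\rho^2=\lambda_\Phi f^2 ,
\ee
coupled with strength $g$ to sectors of mass $M_1$ and $M_2>M_1$. We take the radial mode to have $m_\rho\sim M_1$, so that $M\sim M_1$. The small parameters are
\be
a=\frac{\mu^2}{M_1^2} ,\qquad b=\frac{g^2f^2}{M_1^2} ,\qquad \ell=\frac{M_1^2}{16\pi^2f^2} .
\ee
A loop costs $\lambda_\Phi/16\pi^2\sim\ell$ or $g^2/16\pi^2=b\ell$. So that no tuning is hidden in $m_\rho$, we allow a cutoff as low as $\Lambda_{\rm UV}=4\pi f$, for which $\delta m_\rho^2\sim m_\rho^2$. Operators suppressed by $\Lambda_{\rm UV}$ are assumed present, with the powers of couplings and masses that the symmetries require. By untuned we mean that Eq.~\eqref{Eq:main} survives these operators, higher loops, and order one changes of the parameters consistent with the symmetry breaking pattern. We calculate the leading terms explicitly and bound the rest by spurion and loop counting. The symbol $\mathcal{O}$ omits logarithms of the small parameters, and $s$ denotes a squared Euclidean loop momentum.

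\medskip

Consider first a Yukawa coupling. Let $\Phi$ be an $O(2)$ doublet, with $\Phi_A=f\sin(\phi/f)$ and $\Phi_B=f\cos(\phi/f)$. Each sector $i=1,2$ contains Weyl doublets $U_i,U_i^c$ and Weyl singlets $q_i,u_i$. With two more singlets $\bar q,\bar u$, we take
\be
-\mathcal{L}\supset\sum_{i=1,2}\left(g\,q_i\,\Phi\cdot U_i^c+M_i\,U_i\cdot U_i^c\right)
+m'\left(q_2\bar q+u_2\bar u\right)+\mu\left(u_1U_{1A}+u_2U_{2B}\right)+\text{h.c.}
\label{Eq:LY}
\ee
The masses $m'\sim M_1$ remove $q_2$ and $u_2$ from the light spectrum, and are set equal only for brevity. We assume that $r\equiv m'^2/M_2^2\ll1$.

The dimensionless couplings respect $O(2)$, the exchange $1\leftrightarrow2$, and separate phase rotations of $U_i$, $u_i$, $\bar q$, $\bar u$ and the pairs $(q_i,U_i^c)$. The masses $M_i$ and $m'$ preserve $O(2)$ and break the exchange. The mass $\mu$ breaks $O(2)$ and preserves the twin symmetry
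\be
T:\qquad A\leftrightarrow B ,\qquad 1\leftrightarrow2 .
\ee
The fermion number of each sector is exact. So are the reflections of the $A$ and $B$ directions, under which $u_1$ and $(u_2,\bar u)$ respectively are odd.

This structure is stable under renormalization. The fields $U_i,u_i,\bar q,\bar u$ appear in no interaction vertex, so $\mu$ is not renormalized, and $M_i$ and $m'$ are renormalized only multiplicatively. By the phase rotations, an $O(2)$ violating term in the potential must contain $\mu^2$. A counterterm of this kind is quadratic in $\Phi$ and has no room for $M_i$ or $m'$. It must then respect $T$ and both reflections, which makes it a multiple of $\Phi^2$. The mass of $\phi$ is thus calculable at every order.

For a sector in which $\mu$ points along $A$, the mass matrix between $(q,U_A,U_B,\bar u)$ and $(U_A^c,U_B^c,u,\bar q)$ is
\be
\mathcal{M}=\begin{pmatrix} g\Phi_A & g\Phi_B & 0 & m'\\ M_i & 0 & \mu & 0\\ 0 & M_i & 0 & 0\\ 0 & 0 & m' & 0\end{pmatrix} .
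\ee
Writing $D=(s+M_i^2)(s+m'^2)$, we have
\be
\mathcal{D}_i\equiv\det\left(s+\mathcal{M}\mathcal{M}^T\right)=\left(D+\mu^2s\right)\left(D+g^2f^2s\right)+g^2\mu^2M_i^2\,\Phi_A^2\,s .
\label{Eq:det}
\ee
In sector 1 we set $m'=0$, and in sector 2 we replace $\Phi_A$ by $\Phi_B$. The small nonzero root of $\mathcal{D}_1$ describes a Dirac fermion of mass $y\phi$, with
\be
y=\frac{g\mu}{M_1\sqrt{(1+a)(1+b)}} ,\qquad \frac{y^2}{16\pi^2}\simeq ab\ell .
\ee
This fermion and $\phi$ are the only particles below $M$.

The one-loop potential is $V=-\frac{1}{8\pi^2}\int s\,ds\log(\mathcal{D}_1\mathcal{D}_2)$. On the circle $\Phi^2=f^2$ it obeys
\be
\frac{dV}{d\Phi_A^2}=\frac{g^2\mu^2}{8\pi^2}\left(I_2-I_1\right) ,\qquad I_i=\int_0^\infty\frac{M_i^2\,s^2\,ds}{\mathcal{D}_i} .
\label{Eq:dV}
\ee
At zeroth order in $a$, $b$ and $r$,
\be
I_i=\int_0^\infty\frac{M_i^2\,ds}{(s+M_i^2)^2}=1
\label{Eq:one}
\ee
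whatever the value of $M_i$, and the two sectors cancel. This is the same integral that appears in Ref.~\cite{AHH}. To find the remainder at $\phi=0$, let $x=s/M_i^2$. Then
\begin{align}
I_1&=\int_0^\infty\frac{dx}{(x+1+a)(x+1+b)}=1-\frac{a+b}{2}+\mathcal{O}(a^2,b^2) ,\\
I_2&=\left[1+\mathcal{O}(ar,br)\right]\int_0^\infty\frac{x^2\,dx}{(x+r)^2(x+1)^2}=1+\mathcal{O}(r) .
\end{align}
When $a+b$ dominates, $I_2>I_1$ at the origin. By Eq.~\eqref{Eq:det}, $I_2-I_1$ grows with $\Phi_A^2$, so $\Phi_A=0$ is the global minimum.

Higher loops do not undo the cancellation. Every contribution to $m^2$ carries $g^2\mu^2$, and each loop after the first costs at most $\ell$. We need only exclude an enhancement by $M_2^2/M_1^2$. When the fermions of mass $M_2$ are integrated out, the matching coefficients are power series in the other masses, so positive powers of $M_2$ can only multiply relevant operators. The phase rotations forbid fermion masses proportional to $M_2$, and the reflections forbid odd powers of $\Phi$. A scalar mass term proportional to $M_2^2$ has no room for $\mu^2$. It is therefore $O(2)$ symmetric, and changes $m_\rho^2$ by the fraction $b\ell/r$, which will be small. Finally, an effect of the cutoff must also break $T$, which costs at most $M_2^2/\Lambda_{\rm UV}^2\sim\ell/r$. Altogether,
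\be
m^2=\frac{y^2M_1^2}{8\pi^2}\left[a+b+\mathcal{O}\left(a^2,b^2,r,\ell/r\right)\right] .
\label{Eq:mY}
\ee
Now fix any small $\varepsilon>0$ and send $\delta\to0$ with $a\sim b\sim\delta$, $r\sim\delta^{1+\varepsilon}$ and $\ell\sim r^2$. The calculated term dominates and $y^2/16\pi^2\sim\delta^{4+2\varepsilon}$, so that
\be
\frac{M}{\Lambda}\sim\delta^{-1/2}\sim\left(\frac{16\pi^2}{y^2}\right)^{\frac{1}{8+4\varepsilon}} .
\ee
This is the Yukawa case of Eq.~\eqref{Eq:main}.

\medskip

Next we consider a gauge coupling. Let $\Phi_A$ and $\Phi_B$ each have two real components, so that $V_0$ has an $O(4)$ symmetry. For $I=A,B$, rotations of $\Phi_I$ are gauged by $g(X_{I1}+X_{I2})$, where the $X_{Ii}$ are four abelian vectors. We add two more vectors $C_{1,2}$ and the Stueckelberg masses
\be
2\mathcal{L}\supset\left(M_1X_{A1}-\mu C_1\right)^2+\left(M_1X_{B1}\right)^2+\left(M_2X_{A2}\right)^2+\left(M_2X_{B2}-\mu C_2\right)^2+\left(m'C_2\right)^2 .
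\label{Eq:LG}
\ee
Each bracket implicitly contains the gradient of its own Stueckelberg scalar. As before, $m'\sim M_1$ and $r=m'^2/M_2^2\ll1$. The form of Eq.~\eqref{Eq:LG} amounts to a charge assignment. If the first four scalars have a common decay constant $v$, then $M_i=n_igv$ and $\mu=g_Cv$, where $g_C$ is the gauge coupling of the $C_i$ and the $n_i$ are integers.

The dimensionless couplings respect $A\leftrightarrow B$, $1\leftrightarrow2$ and $C_i\to-C_i$. The masses $M_i$ and $m'$ preserve $A\leftrightarrow B$. The mass $\mu$ preserves $T$, and enters the potential only as $\mu^2$. Every scalar mass counterterm is therefore again a multiple of $\Phi^2$. The vectors couple to conserved currents, so their masses receive only wavefunction renormalization. This includes a kinetic mixing between $X_{I1}$ and $X_{I2}$, which respects both exchanges and counts as a loop of size $b\ell$.

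At $\Phi_A=0$, the particles below $M$ are a massless photon, the charged scalar $\Phi_A$, and the phase of $\Phi_B$, which is an exact and derivatively coupled Goldstone boson. This is the theory of pions and photons in the chiral limit, the classic example of Eq.~\eqref{Eq:Lambda} at work.

In Landau gauge, the vectors generate
\be
V=\frac{3}{32\pi^2}\sum_{I=A,B}\int s\,ds\,\log\left[1+g^2\Phi_I^2\,G_I(s)\right] ,
\ee
where $G_I$ is the transverse propagator of $X_{I1}+X_{I2}$ at $\Phi=0$. Inverting the $2\times2$ blocks of Eq.~\eqref{Eq:LG} gives $G_A=G_0+\Delta_1$ and $G_B=G_0+\Delta_2$, with
\be
G_0=\sum_{i=1,2}\frac{1}{s+M_i^2} ,\qquad
\Delta_i=\frac{\mu^2M_i^2}{(s+M_i^2)\left[(s+M_i^2)(s+m'^2)+\mu^2s\right]} ,
\ee
and $m'=0$ in $\Delta_1$. The pole of $\Delta_1$ at $s=0$ is the photon. Its residue gives
\be
e^2=\frac{g^2\mu^2}{M_1^2+\mu^2} ,\qquad \frac{e^2}{16\pi^2}\simeq ab\ell .
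\ee
At order $g^2$, $G_0$ multiplies $\Phi^2$ and drops out. The charged scalar is left with $m^2=\frac{3g^2}{16\pi^2}\int s\,ds\,(\Delta_1-\Delta_2)$, where
\be
\int_0^\infty s\,ds\,\Delta_1=\mu^2\,\frac{\log(1+a)}{a} ,\qquad
\int_0^\infty s\,ds\,\Delta_2=\mu^2\left[\frac{1-r+r\log r}{(1-r)^2}+\mathcal{O}(ar)\right] .
\ee
Both integrals tend to $\mu^2$, and the leading terms cancel once more.

Corrections proportional to $\mu^2$ are counted as in the Yukawa model. The new feature is that gauging breaks $O(4)$ even when $\mu=0$. However, this breaking does not reach the potential at order $g^2$, to any order in $\lambda_\Phi$, by an argument familiar from Twin Higgs models~\cite{BGRW}. The exchange of one vector coupled to the generator $\tau_I$ gives an $O(4)$ invariant function of $\Phi$ and $\tau_I$ that is quadratic in $\tau_I$. This is a combination of ${\rm tr}\,\tau_I^2$ and $\Phi\cdot\tau_I^2\Phi$ with coefficients that depend only on $\Phi^2$. The coefficients are the same for $I=A$ and $B$, and $\tau_A^2+\tau_B^2=-1$, so the sum is $O(4)$ symmetric.

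The first breaking at $\mu=0$ is thus of order $g^4$. It takes the form $\Phi_A^2\Phi_B^2$, which we include with its radiative coefficient $\sim g^4/16\pi^2$. Its contribution to $m^2$ is $\mathcal{O}(b/a)$ in units of $g^2\mu^2/16\pi^2$. Hence
\be
m^2=\frac{3e^2M_1^2}{16\pi^2}\left[r\log\frac1r-r+\mathcal{O}\left(r^2,a,b/a,\ell/r\right)\right] .
\label{Eq:mG}
\ee
Take $r\sim\delta$, $a\sim\delta^{1+\varepsilon}$, $b\sim a^2$ and $\ell\sim ra$. The calculated term dominates the potential on the whole sphere and is positive, so the photon stays massless. Since $e^2/16\pi^2\sim\delta^{5+4\varepsilon}$ and $M/\Lambda\sim[\delta\log(1/\delta)]^{-1/2}$, we obtain the gauge case of Eq.~\eqref{Eq:main}.

\medskip

We now come to the self-quartic, for which the only light particle will be a real scalar. Here we need a sector that generates $\phi^4$ at one loop and $\phi^2$ only at two loops, through a convergent integral. Define a {\it ring} to be sixteen Weyl fermions coupled to a real field $\varphi$ by
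\be
-\mathcal{L}\supset\sum_{j=1}^{4}\left(g\varphi\,\chi_j\chi_j^c+M_i\,\chi_j^c\eta_j+t_j\,\eta_j\eta_j^c+M_i\,\eta_j^c\chi_{j+1}\right)+\text{h.c.} ,
\qquad t_j=(\mu,\ \kappa M_i,\ \sigma\mu,\ \kappa M_i) ,
\label{Eq:ring}
\ee
where $\chi_5=\chi_1$, $\kappa$ is any nonzero number of order one, and $\sigma=\pm1$. All of these fermions have masses of order $M_i$. Apart from $\mu$, the masses in a ring are multiples of the single spurion $M_i$. This is automatic if $M_i$ is the expectation value of a weakly coupled heavy scalar.

The sixteen terms of Eq.~\eqref{Eq:ring} join the sixteen fields in a closed chain. Changing the signs of fields moves $\sigma$ from any link to any other. A quantity that depends on $\sigma$ must therefore contain every link, and in particular the factor $g^4\mu^2$.

Let $\Phi$ again be an $O(2)$ doublet, and fix an even $N>4$. At each site $k=0,\dots,N-1$ we place one ring of mass $M_1$ and one of mass $M_2$, with $M_2/M_1$ any fixed number above one. Both couple to
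\be
\varphi_k=\Phi_A\cos\frac{2\pi k}{N}+\Phi_B\sin\frac{2\pi k}{N} ,
\qquad\text{with}\qquad
(\sigma_1,\sigma_2)=\begin{cases}(+,-) & k=0 ,\\ (-,+) & k\neq0 .\end{cases}
\ee
The dimensionless couplings respect $\mathbb{Z}_N$, the reflections of the $N$-gon, and the exchange of the two rings at any one site. The terms proportional to $M_i$ preserve $\mathbb{Z}_N$. Taken alone, the terms proportional to $\mu$ preserve all of these symmetries, provided that they are accompanied by sign changes of the $\eta_3^c$. The equalities between the parameters of different rings are thus enforced by symmetry. Only the two sets of masses together break $\mathbb{Z}_N$.

No counterterm has room for all twelve mass insertions of a ring. The counterterms are consequently those of a $\mathbb{Z}_N$ symmetric theory, and for $N>4$ those in the potential are $O(2)$ symmetric. There is also an exact symmetry $\phi\to-\phi$, which sends $k\to-k$ and changes the signs of $\chi_j^c,\eta_j,\eta_j^c,\chi_{j+1}$ for $j=1,3$.

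To find the potential, compare with a reference theory in which site $0$ also has the signs $(-,+)$. That theory has an exact $\mathbb{Z}_N$, so its potential starts with the harmonic $\cos(N\phi/f)$. Each Yukawa vertex changes the $O(2)$ charge by one unit, so this requires $g^N$, and
\be
V_{\rm ref}\sim\frac{M_1^4}{16\pi^2}\,b^{N/2}\cos\frac{N\phi}{f} ,\qquad |m^2_{\rm ref}|\lesssim\ell\,b^{N/2}M_1^2 .
\label{Eq:ref}
\ee
The difference $V-V_{\rm ref}$ is twice the sum of the diagrams that are odd under reversing both signs at site $0$. Each such diagram has a fermion loop that winds around a ring coupled to $\varphi_0=\Phi_A$.

At order $g^4$ this loop passes through each Yukawa vertex once. Between consecutive vertices it crosses the block $\mathcal{M}_j=\left(\begin{smallmatrix}M_i&t_j\\0&M_i\end{smallmatrix}\right)$, with rows $(\eta_j,\chi_{j+1})$ and columns $(\chi_j^c,\eta_j^c)$. The chirality flipping propagator from $\chi_j^c$ to $\chi_{j+1}$ is
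\be
B_j=\left[\mathcal{M}_j^T\left(s+\mathcal{M}_j\mathcal{M}_j^T\right)^{-1}\right]_{12}=-\frac{t_j}{M_i^2}\,\beta_j(x) ,\qquad
\beta_j(x)=\frac{1}{(1+x)^2+x\,t_j^2/M_i^2} ,
\ee
where $x=s/M_i^2$. We expand the Euclidean action $-2\,{\rm Tr}\log(1+Bg\Phi_A)+\text{c.c.}$ to fourth order. The resulting $\sigma$ odd vertex is, in position space,
\be
\Gamma=4g^4\int\prod_{j=1}^4d^4z_j\ \Phi_A(z_j)\,B_j(z_j-z_{j+1}) .
\label{Eq:Gamma}
\ee

Evaluating $\Gamma$ on a constant field gives the one-loop quartic. The two-loop mass comes from contracting two of the four fields with the $\Phi_A$ propagator, which is massless at $\phi=0$. Each of the six contractions cuts the ring into two nonempty arcs $P$ and $P'$, carrying momenta $k$ and $k'$. The angular average of $1/(k-k')^2$ is $1/\max(k^2,k'^2)$. One ring therefore contributes
\be
V_{\rm ring}=4\sigma\kappa^2g^4\mu^2\left[\frac{J_i}{16\pi^2M_i^2}\,\Phi_A^4+\frac{K_i}{(16\pi^2)^2}\,\Phi_A^2\right] ,
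\ee
where
\be
J_i=\int_0^\infty x\,dx\prod_{j=1}^4\beta_j(x) ,\qquad
K_i=\sum_{\text{six cuts}}\int_0^\infty\!\!\int_0^\infty dx\,dx'\,\min(x,x')\prod_{j\in P}\beta_j(x)\prod_{j\in P'}\beta_j(x') .
\ee
Both are positive. They are also finite: $\beta_j\le(1+x)^{-2}$ and $\min(x,x')\le\sqrt{xx'}$ give $J_i\le1/42$ and $K_i\le6(\pi/2)^2$. The fields $\eta$ were introduced to secure this convergence. The two integrals depend on $M_i$ only through $\mu^2/M_i^2$ in $\beta_1$ and $\beta_3$. Calling their values at $\mu=0$ $J$ and $K$, and using $x\le(1+x)^2/4$, we find
\be
(1+a/4)^{-2}\le J_i/J\le1 ,\qquad (1+a/4)^{-2}\le K_i/K\le1 .
\ee

The two rings at site $0$ have opposite $\sigma$. Their mass terms cancel up to $\mathcal{O}(a)$, but their quartics do not. With $V\supset\lambda\phi^4/4!$,
\be
\lambda\simeq\frac{12J\kappa^2g^4\mu^2}{\pi^2}\left(\frac{1}{M_1^2}-\frac{1}{M_2^2}\right)>0 ,\qquad \frac{\lambda}{16\pi^2}\sim ab^2\ell^2 .
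\ee
Any other winding diagram that contributes to the mass has at least three loops and still carries $g^4\mu^2$. It is smaller than either two-loop term by a factor of $\ell$. Cutoff effects are smaller by $M_2^2/\Lambda_{\rm UV}^2\sim\ell$ as well. Including Eq.~\eqref{Eq:ref},
\be
|m^2|\lesssim\frac{\lambda M_1^2}{16\pi^2}\left[a+\mathcal{O}(\ell)+\frac{b^{N/2-2}}{a\ell}\right] .
\label{Eq:mQ}
\ee
Take $a\sim\ell\sim\delta$ and $b\sim\delta^{6/(N-4)}$. The bracket is then $\mathcal{O}(\delta)$, while $\lambda/16\pi^2\sim\delta^{3N/(N-4)}$. The positive term $\lambda\Phi_A^4/4!$ dominates the potential on the circle, so the global minimum is at or near $\Phi_A=0$. The sign of $m^2$ does not matter. If it is negative, $\phi$ acquires an expectation value far below $f$ and a squared mass $2|m^2|$. Up to logarithms,
\be
\frac{M}{\Lambda}\gtrsim\delta^{-1/2}\sim\left(\frac{16\pi^2}{\lambda}\right)^{\frac{N-4}{6N}} .
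\ee
Choosing $N$ large but fixed completes the derivation of Eq.~\eqref{Eq:main}.

\medskip

Let us see what these models imply for the naturalness argument. The low energy experimentalist of Ref.~\cite{Hook19} could find the protecting symmetry in a tower of operators governed by $\Lambda$, and at that energy would see multiparticle production~\cite{HR}. In our models, $\Lambda$ is not a threshold of either kind. Each extra $\phi$ in a vertex costs $1/f$ or $g/M$, so multiparticle production stays suppressed all the way up to $M\ll4\pi f$. Nor is the loop integral softened at $\Lambda$. In the Yukawa model, Eq.~\eqref{Eq:dV} shows that momenta below $Q$ contribute
\be
m^2(Q)\simeq-\frac{g^2\mu^2}{4\pi^2}\left[\frac{Q^2}{Q^2+M_1^2}-\frac{Q^2}{Q^2+M_2^2}\right] .
\ee
For $Q\ll M_1$ this is the ordinary quadratic divergence $-y^2Q^2/4\pi^2$. It grows far beyond the physical $m^2$, levels off at $M_1$, and returns to zero only at $M_2$.

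Ref.~\cite{HR} stresses that selection rules always allow a correction of size $cM^2/16\pi^2$, and each of our sectors does generate one. At leading order, however, the two sectors can be rescaled independently. The twin symmetry that is broken by $M_1\neq M_2$ is restored by such a rescaling, under which the scalar mass term is invariant and the coupling is not. Higher orders violate this rescaling, which is why the gap is a finite power of the coupling.

In summary, a gap between the naturalness scale and new particles does not require exponentially small couplings, and it can be opened for gauge interactions as well as for quartics and Yukawas. These models do not solve the Electroweak Hierarchy problem. The exponents are too small to help much at the top Yukawa, the gauge group is abelian, and each model treats one coupling at a time. We have no argument that the exponents are optimal. It would be worthwhile to see how far they can be raised, and whether the mechanism extends to non-abelian gauge fields.

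\end{document}
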